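\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\addtokomafont{disposition}{\rmfamily}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\newtheorem{constr}[theo]{Construction}
\newtheorem{outl}[theo]{Outlook}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\tV}{\tilde V}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\id}{\mathrm{id}}

\title{Short proofs for the homology\\of vertical configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bianchi and Kranhold determined the integral cohomology of ordered vertical
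  configuration spaces and established homological stability for the unordered
  ones. We give short, self-contained proofs of both theorems. The first is an
  induction with a split Gysin sequence. The second rests on a codimension
  count, treats all dimensions at once, and uses no earlier stability theorem.

  \medskip\footnotesize\noindent
  \textbf{Key words.} Clusters, vertical configuration spaces, homological
  stability.\\
  \textbf{2020 MSC.} 55R80.
\end{abstract}

\section{Introduction}

Let $p\ge0$ and $q\ge1$ be integers and put $d\coloneqq p+q$. A
\emph{vertical cluster} of size $k\ge1$ consists of $k$ distinct points of
$\R^d=\R^p\times\R^q$ with a common image in $\R^p$. We study the following
spaces, in the notation of \cite{BK}.

\begin{defi}
  For $K=(k_1,\dots,k_r)$ with $k_i\ge1$, put $|K|\coloneqq k_1+\dots+k_r$.
  Then $\tV_K(\R^{p,q})\subseteq(\R^d)^{|K|}$ is the space of tuples
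  $(z_1,\dots,z_r)$ of pairwise disjoint, ordered vertical clusters
  $z_i=(z_i^1,\dots,z_i^{k_i})$.
\end{defi}

\begin{defi}
  Forgetting the order of the clusters, and of the points in each cluster,
  gives a quotient $V_K(\R^{p,q})$ of $\tV_K(\R^{p,q})$. If $K$ consists of
  $r$ entries equal to $k$, the two spaces are denoted by $V_r^k(\R^{p,q})$
  and $\tV_r^k(\R^{p,q})$.
\end{defi}

\paragraph{Results}
The article \cite{BK} has two main theorems, and we reprove both as they are
stated there. All (co)homology is integral.

The first (Theorem~\ref{theo:hom}) says that $H^*(\tV_K(\R^{p,q}))$ has a basis
indexed by ray partitions. The original proof filters the one-point
compactification and analyses the strata and their closures. We instead remove
one point at a time. Once clusters are allowed to merge, this is an induction
which stays within the class of vertical configuration spaces.

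The second (Theorem~\ref{theo:stab}) says that for $d\ge2$, adding a cluster
induces isomorphisms $H_m(V_r^k(\R^{p,q}))\to H_m(V_{r+1}^k(\R^{p,q}))$ for
$m\le\frac r2$. In \cite{BK}, the case $q=1$ is reduced to Palmer's twisted
stability theorem \cite{Pal18}, and the other cases are quoted from
\cite{Lat,Pal21,Tra14}. We give one argument for all $(p,q)$. Call a cluster
\emph{exposed} if, roughly, nothing lies beneath it. Among configurations of
$r+1$ clusters, those without an exposed cluster have codimension at least
$\frac{r+1}2$. In any other configuration, every set of exposed clusters can be
pulled downwards simultaneously. The complex of possible choices is therefore a
\emph{simplex}, and no connectivity theorem has to be proved or quoted.

Besides the Thom isomorphism, the transfer and transversality, we only use the
spectral sequence of a double complex. The two proofs are independent of each
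other.

\paragraph{Outline}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:ord} deals with the
ordered spaces and Section~\ref{sec:stab} with the unordered ones. Earlier work
is discussed after the statement of each theorem.

\section{Preliminaries}\label{sec:prel}

\begin{nota}
  For $a\in\R^d$, let $x(a)$ be the first coordinate of $a$ and let $t(a)$ be
  the last one, called the \emph{height}. The corresponding unit vectors are
  $e_1$ and $e_d$. We omit $\R^{p,q}$ from the notation.
\end{nota}

\begin{nota}
  Let $\kappa$ be a partition of $\{1,\dots,n\}$ into $r(\kappa)$ non-empty
  blocks. Let $L_\kappa\subseteq(\R^d)^n$ be the linear subspace of all
  $(z^1,\dots,z^n)$ such that points indexed by the same block have the same
  image in $\R^p$. Its dimension is $p\cdot r(\kappa)+q\cdot n$. Let
  $\tV_\kappa\subseteq L_\kappa$ be the open subset where all $n$ points are
  distinct.

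  Given $K$, we identify the lexicographically ordered set
  $T_K\coloneqq\{(i,j);\,1\le i\le r,\ 1\le j\le k_i\}$ with
  $\{1,\dots,|K|\}$. Then $\tV_K=\tV_\kappa$, where $\kappa$ is the partition
  of $T_K$ according to $i$.
\end{nota}

\begin{rem}[Components for $q=1$]\label{rem:comp}
  Let $q=1$ and $G\coloneqq\prod_i\frS_{k_i}$. For
  $\Sigma=(\sigma_1,\dots,\sigma_r)\in G$, let $\tV_{K,\Sigma}\subseteq\tV_K$
  be defined by $t(z_i^{\sigma_i(1)})<\dots<t(z_i^{\sigma_i(k_i)})$ for all
  $i$. These open subsets partition $\tV_K$; for $p\ge1$ they are the
  components considered in \cite{BK}. Relabelling the points inside the
  clusters shows that they are all homeomorphic.
\end{rem}

\begin{rem}[Strands]\label{rem:strands}
  The map $\tV_r^k\to V_r^k$ is a finite covering of smooth manifolds. Hence a
  singular simplex $\varphi\colon\Delta^j\to V_r^k$ determines a set of $r$
  continuously moving clusters $\Delta^j\to V_1^k$, which we call the
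  \emph{strands} of $\varphi$.
\end{rem}

\section{The cohomology of the ordered spaces}\label{sec:ord}

\subsection{Ray partitions}

The next two definitions restate those of \cite[§3.1]{BK}, with an arbitrary
partition $\kappa$ allowed in the first.

\begin{defi}
  A \emph{ray partition} $\Q$ of $\{1,\dots,n\}$ is a partition into non-empty
  subsets, called \emph{rays}, each arranged as a list which begins with its
  smallest element. Let $l(\Q)$ be the number of rays. Its \emph{agility}
  $a_\kappa(\Q)$ is the number of blocks of the finest partition which is
  coarser than both $\kappa$ and $\Q$. We put
  \[\deg_\kappa(\Q)\coloneqq
    p\cdot\big(r(\kappa)-a_\kappa(\Q)\big)+(q-1)\cdot\big(n-l(\Q)\big).\]
  For a ray partition of $T_K$ we just write $a(\Q)$ and $\deg(\Q)$.
\end{defi}

\begin{defi}
  Concatenating the rays of $\Q$ in decreasing order of their first elements
  gives the \emph{stacked list} of $\Q$. For a ray partition of $T_K$, we
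  define $\Sigma(\Q)=(\sigma_1,\dots,\sigma_r)\in G$ by requiring that
  $(i,\sigma_i(1)),\dots,(i,\sigma_i(k_i))$ appear in this order in the stacked
  list.
\end{defi}

\begin{theo}[{\cite[§3]{BK}}]\label{theo:hom}
  For all $p\ge0$, $q\ge1$ and $K=(k_1,\dots,k_r)$, the group $H^*(\tV_K)$ is
  free abelian and has a basis $(u_\Q)$, indexed by the ray partitions of
  $T_K$, with the following properties.
  \begin{enumerate}
  \item The degree of $u_\Q$ is
    $p\cdot(r-a(\Q))+(q-1)\cdot(|K|-l(\Q))$.
  \item If $q=1$, then $u_\Q$ is supported on $\tV_{K,\Sigma(\Q)}$.
  \end{enumerate}
\end{theo}

Our method is the deletion--restriction argument familiar from hyperplane
arrangements \cite{OT92}. Since $\tV_K$ is the complement of a subspace
arrangement, the first part could also be extracted from the
Goresky--MacPherson formula \cite{GM88}, which we do not need. The basis we
obtain need not be the particular one constructed in \cite{BK}.

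\subsection{The recursion and the proof of Theorem~\ref{theo:hom}}

\begin{nota}
  Let $n\ge2$, and let $\kappa'$ be the restriction of $\kappa$ to
  $\{1,\dots,n-1\}$. For $i<n$, let $\kappa_i$ be the partition of
  $\{1,\dots,n-1\}$ obtained by uniting the blocks of $i$ and $n$, if they
  differ, and then deleting $n$. Put
  $c_i\coloneqq q+p\cdot(r(\kappa)-r(\kappa_i))$.
\end{nota}

We need one topological and one combinatorial lemma; both are proved in the
next subsection.

\begin{lem}\label{lem:gysin}
  For all $m$ we have
  $H^m(\tV_\kappa)\cong H^m(\tV_{\kappa'})\oplus
  \bigoplus_{i<n}H^{m-c_i+1}(\tV_{\kappa_i})$.
\end{lem}

\begin{lem}\label{lem:count}
  The number of ray partitions $\Q$ of $T_K$ with a given agility and with
  $\Sigma(\Q)=\Sigma$ does not depend on $\Sigma\in G$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:hom}]
  We show by induction on $n$ that, for every $\kappa$, the group
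  $H^m(\tV_\kappa)$ is free on the ray partitions with $\deg_\kappa(\Q)=m$.
  For $n\le1$ the space is contractible and the only ray partition has degree
  $0$. For $n\ge2$, each $\Q$ arises from a unique ray partition $\Q'$ of
  $\{1,\dots,n-1\}$ in exactly one of the following ways.
  \begin{itemize}
  \item We add $(n)$ as a new ray. This changes neither $n-l$ nor $r-a$, so
    $\deg_\kappa(\Q)=\deg_{\kappa'}(\Q')$.
  \item We insert $n$ directly after some $i<n$. Then $l(\Q)=l(\Q')$ and
    $a_\kappa(\Q)=a_{\kappa_i}(\Q')$, so
    $\deg_\kappa(\Q)=\deg_{\kappa_i}(\Q')+c_i-1$.
  \end{itemize}
  This is the recursion of Lemma~\ref{lem:gysin}, which completes the induction
  and gives the first part.

  Now let $q=1$, and let $b_m$ be the rank of $H^m(\tV_K)$. By
  Remark~\ref{rem:comp}, each summand $H^m(\tV_{K,\Sigma})$ is free of rank
  $b_m/|G|$. As $\deg(\Q)=p\cdot(r-a(\Q))$, Lemma~\ref{lem:count} shows that
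  $b_m/|G|$ is also the number of $\Q$ of degree $m$ with $\Sigma(\Q)=\Sigma$.
  We index a basis of $H^m(\tV_{K,\Sigma})$ by these $\Q$.
\end{proof}

\subsection{Proofs of the two lemmata}

\begin{proof}[Proof of Lemma~\ref{lem:gysin}]
  Let $U\subseteq L_\kappa$ be the open subset where $z^1,\dots,z^{n-1}$ are
  distinct. Forgetting $z^n$ is a trivial bundle $U\to\tV_{\kappa'}$ with fibre
  $\R^q$ or $\R^d$, hence a homotopy equivalence. It has a section with values
  in $\tV_\kappa$: fix $i_0<n$, in the block of $n$ if possible, and obtain
  $z^n$ from $z^{i_0}$ by changing its height to $1+\max_{i<n}t(z^i)$. Thus
  $H^*(U)\to H^*(\tV_\kappa)$ is split injective, and the long exact sequence
  of the pair gives
  \[H^m(\tV_\kappa)\cong H^m(\tV_{\kappa'})\oplus H^{m+1}(U,\tV_\kappa).\]
  The complement of $\tV_\kappa$ in $U$ is the disjoint union of the closed
  submanifolds $D_i\coloneqq U\cap\{z^n=z^i\}$ for $i<n$. Forgetting $z^n$
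  identifies $D_i$ with $\tV_{\kappa_i}$. Its codimension is therefore $c_i$,
  and its normal bundle is trivial because it is cut out by linear equations.
  The Thom isomorphism now gives
  $H^{m+1}(U,\tV_\kappa)\cong\bigoplus_{i<n}H^{m+1-c_i}(\tV_{\kappa_i})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
  Stacking is a bijection from ray partitions to orderings of $T_K$. Its
  inverse starts a new ray at each entry which is smaller than all earlier
  ones; this is a form of the fundamental bijection of \cite[§1.3]{Sta12}. An
  ordering of $T_K$ is in turn the same as a pair $(w,\Sigma)$, where $w$ is
  the word formed by the first coordinates $i$ of the entries $(i,j)$. So it
  suffices to show that $a(\Q)$ depends only on $w$.

  Cut $w$ into segments by starting a new segment at each letter which is
  strictly smaller than all earlier ones. As $T_K$ is ordered
  lexicographically, each segment is a union of rays. Consider a segment with
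  first letter $i$. It contains no smaller letter, and no ray in it can begin
  with a larger one. Hence all its rays meet the $i$th cluster. It follows that
  $a(\Q)$ is the number of classes of segments under the equivalence relation
  generated by having a letter in common, and this depends only on $w$.
\end{proof}

\section{Homological stability}\label{sec:stab}

\subsection{Setting and results}

In this section $k\ge1$ is fixed, $d\ge2$, and $V_r\coloneqq V_r^k(\R^{p,q})$.
We regard a point of $V_r$ as a set of $r$ clusters.

\begin{constr}\label{constr:stab}
  Choose a cluster $c\in V_1$ and a unit vector $u\in\R^d$. A
  \emph{stabilisation map in direction $u$} is a map
  \[\stab\colon V_r\to V_{r+1},\qquad Z\mapsto Z\sqcup\{c+\lambda(Z)\cdot u\},\]
  where $\lambda$ is continuous and so large that
  $\langle u,a\rangle>\langle u,b\rangle$ for all points $a$ of the new cluster
  and $b$ of $Z$. The map used in \cite{BK} has direction $e_1$.

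  All stabilisation maps are homotopic. Indeed, the admissible functions
  $\lambda$ form a convex set. For $r\ge1$ it contains
  $1+\max_{b}\langle u,b\rangle-\min_{a\in c}\langle u,a\rangle$, which is
  continuous in $(u,c)$, and $S^{d-1}\times V_1$ is path-connected. We write
  $S\colon H_*(V_r)\to H_*(V_{r+1})$ for the induced map.
\end{constr}

The following is the classical transfer argument of Dold \cite{Dol62}, which is
also used in \cite{BK,Pal21,Tra14}.

\begin{prop}\label{prop:inj}
  The map $S$ is split injective in all degrees.
\end{prop}

\begin{proof}
  Let $V_{r,j}\to V_r$ be the finite covering whose points are configurations
  with $j$ selected clusters. Let $\tau_j\colon H_*(V_r)\to H_*(V_{r-j})$ be
  its transfer, followed by deleting the selected clusters. Thus $\tau_0=\id$,
  and we put $\tau_j\coloneqq0$ for $j>r$. For $j\ge1$, the pullback of
  $V_{r+1,j}$ along $\stab$ is $V_{r,j}\sqcup V_{r,j-1}$, where the new cluster
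  is selected on the second summand only. On the first summand, stabilising
  and deleting commute up to sliding the new cluster. Hence
  $\tau_jS=S\tau_j+\tau_{j-1}$, and the finite sum
  \[\sum_{j\ge1}(-S)^{j-1}\tau_j\circ S
    =\sum_{j\ge1}\big((-S)^{j-1}\tau_{j-1}-(-S)^j\tau_j\big)\]
  telescopes to the identity.
\end{proof}

\begin{theo}[{\cite[§4]{BK}}]\label{theo:stab}
  Let $p\ge0$ and $q\ge1$ with $(p,q)\ne(0,1)$. Then
  $S\colon H_m(V_r)\to H_m(V_{r+1})$ is an isomorphism for $m\le\frac r2$.
\end{theo}

Previous proofs cover the following cases.
\begin{itemize}
\item For $k=1$ this is classical stability for configuration spaces, with the
  range of Segal \cite{Seg79}.
\item For $p=0$, Palmer \cite{Pal21} treats $q\ge3$ with a resolution by tubes,
  and Tran \cite{Tra14} treats $q=2$ by showing that a complex of `ferns' is
  highly connected.
\item According to \cite{BK}, the method of Latifi \cite{Lat} applies whenever
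  $d\ge3$.
\item Bianchi and Kranhold \cite{BK} treat $q=1$ by comparing the strata of
  their dexterity filtration with coloured configuration spaces.
\item For $q\ge2$ and rational coefficients, Baron, Pal, Wang, Wilson and Yang
  \cite{BPWWY} derive stability from Theorem~\ref{theo:hom} by representation
  stability, in a range which improves with $q$.
\end{itemize}
We follow the scheme of Quillen's spectral sequence argument; see \cite{HV17}
for an account, and \cite{RW13} for the version with arcs in configuration
spaces. The difference is that our arcs are vertical half-lines, so they involve
no choice. The second part of Lemma~\ref{lem:Y} adapts a contraction which Tran
\cite[§4]{Tra14}, following Harer, uses for orbits of ferns.

\subsection{Exposed clusters}

\begin{defi}
  A cluster $z$ of a configuration is \emph{exposed} if:
  \begin{enumerate}
  \item[\textbf{E1.}] the points of $z$ have pairwise different heights;
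  \item[\textbf{E2.}] whenever $a\in z$ and $b$ is a point of another cluster
    with $x(a)=x(b)$, we have $t(a)<t(b)$.
  \end{enumerate}
\end{defi}

This is an open condition. By \textbf{E2}, two exposed clusters never share a
value of $x$. We can therefore order the exposed clusters of a configuration
\emph{from left to right}, by the minimum of $x$ on each of them.

\begin{nota}
  For a singular simplex $\varphi$ of $V_{r+1}$, let $I(\varphi)$ be the set of
  strands which are exposed at every point of the simplex. As the simplex is
  connected, the left-to-right order is a well-defined total order on
  $I(\varphi)$. The simplices with $I(\varphi)\ne\varnothing$ span a subcomplex
  $C'$ of the singular complex $C_*(V_{r+1})$.
\end{nota}

\begin{lem}\label{lem:generic}
  The map $H_m(C')\to H_m(V_{r+1})$ is surjective for $m\le\frac r2$.
\end{lem}

\begin{proof}
  Let $Z\in\tV^k_{r+1}\subseteq L_\kappa$ have no exposed cluster, and suppose
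  that exactly $h$ of its clusters violate \textbf{E1}. For each of them,
  record one equation $t(a)=t(a')$ which holds between two of its points. Next,
  form the graph on the clusters of $Z$ in which two clusters are adjacent if
  they share a value of $x$. The other $r+1-h$ clusters violate \textbf{E2}, so
  they are not isolated, and a spanning forest has at least $\frac{r+1-h}2$
  edges. For each of these edges, record one equation $x(a)=x(b)$ which
  witnesses it.

  We have recorded at least $\frac{r+1}2$ linear equations on $L_\kappa$, and
  they are independent. Indeed, the two kinds involve different variables
  because $d\ge2$. Those of the first kind concern different clusters and are
  non-trivial because $q\ge1$. Those of the second kind are independent because
  every non-empty set of edges of a forest has a leaf, whose $x$-variables occur
  in only one of the corresponding equations.

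  Only finitely many systems of equations arise in this way. So the
  configurations without an exposed cluster lie in a finite union of immersed
  submanifolds of $V_{r+1}$ of codimension at least $\frac{r+1}2>m$. By
  transversality, every class in $H_m(V_{r+1})$ is represented by a cycle which
  avoids them. As being exposed is an open condition, a sufficiently fine
  barycentric subdivision of this cycle lies in $C'$.
\end{proof}

\begin{constr}
  For $s\ge0$, let $Y_s\subseteq V_{s+1}$ be the space of configurations all of
  whose clusters are exposed. This means that each cluster satisfies
  \textbf{E1} and no two clusters share a value of $x$. We number the clusters
  $0,\dots,s$ from left to right. For $s\ge1$, let
  $\partial_i\colon Y_s\to Y_{s-1}$ delete the $i$th one. Put
  $P_s\coloneqq H_0(Y_s)$ and
  $\partial\coloneqq\sum_i(-1)^i(\partial_i)_*\colon P_s\to P_{s-1}$.
\end{constr}

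\begin{lem}\label{lem:Y}
  \begin{enumerate}
  \item The components of $Y_s$ are contractible, and $Y_0$ is connected.
  \item There are homomorphisms $\gamma\colon P_s\to P_{s+1}$ with
    $\partial\gamma+\gamma\partial=\id$ on $P_s$ for all $s\ge1$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Numbering also the points of each cluster by increasing height identifies
  $Y_s$ with an open subset of a vector space $L_\kappa$. Prescribe the sign of
  $x(a)-x(b)$ for all points $a$ and $b$ in different clusters. This partitions
  $Y_s$ into open pieces, and for $s=0$ there is only one. The signs determine
  the left-to-right order of the clusters. Hence each non-empty piece is
  defined by its sign conditions and the inequalities
  $t(z_i^1)<\dots<t(z_i^k)$ alone, and is convex.

  For the second part, stabilise in direction $-e_1$ with a cluster
  $c\in Y_0$. This gives maps $g\colon Y_s\to Y_{s+1}$ with $\partial_0g=\id$.
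  For $s\ge1$ we also have $\partial_{i+1}g\simeq g\partial_i$, by sliding the
  new cluster. Take $\gamma\coloneqq g_*$.
\end{proof}

\subsection{Marked configurations}

\begin{constr}
  Fix $r$. For $0\le s\le r$, let $X_s$ be the space of configurations in
  $V_{r+1}$ with $s+1$ marked exposed clusters; for $s>r$ it is empty. Unmarking
  the $i$th marked cluster from the left defines face maps
  $\partial_i\colon X_s\to X_{s-1}$.

  By separating the unmarked from the marked clusters, we regard $X_s$ as the
  subspace of $V_{r-s}\times Y_s$ of all $(Z,Y)$ such that $t(a)<t(b)$ for all
  points $a$ of $Y$ and $b$ of $Z$ with $x(a)=x(b)$.
\end{constr}

\begin{lem}\label{lem:X}
  For $0\le s\le r$ we have $H_j(X_s)\cong H_j(V_{r-s})\otimes P_s$. Under these
  isomorphisms, $\sum_i(-1)^i(\partial_i)_*$ becomes $S\otimes\partial$, and the
  map $X_0\to V_{r+1}$ which forgets the marking induces $S$.
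\end{lem}

\begin{proof}
  The inclusion $X_s\subseteq V_{r-s}\times Y_s$ is an equality for $s=r$. For
  $s<r$, gradually translate $Y$ downwards by the total amount
  $\max\{0,\,1+\max t(Y)-\min t(Z)\}$. This homotopy of $V_{r-s}\times Y_s$
  preserves $X_s$ and ends in $X_s$, so the inclusion is a homotopy
  equivalence. Lemma~\ref{lem:Y} now gives the isomorphism.

  For $Y\in Y_s$, the summand $H_j(V_{r-s})\otimes[Y]$ is included by the map
  $Z\mapsto(Z,Y-\lambda(Z)e_d)$, where $\lambda$ is any continuous function
  which moves all of $Y$ strictly below all of $Z$. Let $y_i$ be the $i$th
  cluster of $Y$. Composing with $\partial_i$ gives
  \[Z\mapsto\big(Z\sqcup\{y_i-\lambda(Z)e_d\},\ \partial_iY-\lambda(Z)e_d\big).\]
  The first entry is a stabilisation map in direction $-e_d$, and the second
  stays in the contractible component of $\partial_iY$. Hence
  $(\partial_i)_*(v\otimes[Y])=Sv\otimes[\partial_iY]$. For $s=0$, forgetting
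  the marking gives just the first entry, which proves the last claim.
\end{proof}

\subsection{The stability proof}

\begin{proof}[Proof of Theorem~\ref{theo:stab}]
  By Proposition~\ref{prop:inj}, only surjectivity remains. We use induction
  on $r$.

  Consider the double complex $C_j(X_s)$ with $s,j\ge0$. By
  Remark~\ref{rem:strands}, a singular simplex of $X_s$ is a singular simplex
  $\varphi$ of $V_{r+1}$ together with a subset of $I(\varphi)$ of cardinality
  $s+1$. For fixed $j$, the complex $C_j(X_\bullet)$ is thus the direct sum,
  over all $\varphi$, of the simplicial chain complexes of the full simplices
  with vertex sets $I(\varphi)$. Its homology is concentrated in degree $s=0$,
  where it equals $C'_j$. So the total complex computes $H_*(C')$. Filtering it
  by $s$ and applying Lemma~\ref{lem:X}, we get a spectral sequence
  \[E^1_{s,j}=H_j(V_{r-s})\otimes P_s\ \Longrightarrow\ H_{s+j}(C'),
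    \qquad d^1=S\otimes\partial,\]
  with $E^1_{s,j}=0$ for $s>r$.

  We claim that $E^2_{s,j}=0$ whenever $s\ge1$ and $s+j\le\frac r2$. These
  conditions give $0\le2j\le r-2s\le r-s-1$, so
  $S\colon H_j(V_{r-s-1})\to H_j(V_{r-s})$ is surjective by induction. (For
  $r\le1$ the claim is vacuous, which starts the induction.) Let
  $\xi\in E^1_{s,j}$ be a cycle. Since $S$ is injective and $P_{s-1}$ is free,
  $(S\otimes\partial)\xi=0$ implies $(\id\otimes\partial)\xi=0$. Write
  $\xi=(S\otimes\id)\eta$. By Lemma~\ref{lem:Y},
  \[d^1\big((\id\otimes\gamma)\eta\big)=(\id\otimes\partial\gamma)\xi
    =\xi-(\id\otimes\gamma\partial)\xi=\xi,\]
  which proves the claim.

  For $m\le\frac r2$, the edge map $H_m(X_0)\to H_m(C')$ is therefore
  surjective, and so is $H_m(C')\to H_m(V_{r+1})$ by Lemma~\ref{lem:generic}.
  By Lemma~\ref{lem:X}, their composite is $S\colon H_m(V_r)\to H_m(V_{r+1})$.
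\end{proof}

\begin{outl}
  Additional clusters of fixed sizes other than $k$ can be carried along as
  spectators. They are never selected or marked, and they enter the argument
  only as obstacles in \textbf{E2} and as further vertices of the graph in
  Lemma~\ref{lem:generic}. With this reading, the proof shows that
  $H_m(V_K)\to H_m(V_{(K,k)})$ is an isomorphism whenever $d\ge2$ and $K$ has at
  least $2m$ entries equal to $k$. For $q=1$, this variant is indicated at the
  end of \cite{BK}.
\end{outl}

\begin{thebibliography}{BPWWY}
\small

\bibitem[BPWWY]{BPWWY}
D.~Baron, U.~Pal, C.~Wang, J.\,C.\,H.~Wilson and C.~Yang.
\emph{Representation stability in the (co)homology of vertical configuration
spaces}. arXiv:2412.01128 (2024).

\bibitem[BK]{BK}
A.~Bianchi and F.~Kranhold.
\emph{Vertical configuration spaces and their homology}.
arXiv:2103.12137 (2021).

\bibitem[Dol62]{Dol62}
A.~Dold. \emph{Decomposition theorems for $S(n)$-complexes}.
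Ann.\ of Math.\ \textbf{75} (1962).

\bibitem[GM88]{GM88}
M.~Goresky and R.~MacPherson. \emph{Stratified Morse Theory}. Springer, 1988.

\bibitem[HV17]{HV17}
A.~Hatcher and K.~Vogtmann. \emph{Tethers and homology stability for surfaces}.
Algebr.\ Geom.\ Topol.\ \textbf{17} (2017).

\bibitem[Lat]{Lat}
G.~Latifi. Master's thesis; quoted after \cite{BK}.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao. \emph{Arrangements of Hyperplanes}. Springer, 1992.

\bibitem[Pal18]{Pal18}
M.~Palmer. \emph{Twisted homological stability for configuration spaces}.
Homology Homotopy Appl.\ \textbf{20} (2018).

\bibitem[Pal21]{Pal21}
M.~Palmer. \emph{Homological stability for moduli spaces of disconnected
submanifolds, I}. Algebr.\ Geom.\ Topol.\ \textbf{21} (2021).

\bibitem[RW13]{RW13}
O.~Randal-Williams. \emph{Homological stability for unordered configuration
spaces}. Q.~J.~Math.\ \textbf{64} (2013).

\bibitem[Seg79]{Seg79}
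G.~Segal. \emph{The topology of spaces of rational functions}.
Acta Math.\ \textbf{143} (1979).

\bibitem[Sta12]{Sta12}
R.\,P.~Stanley. \emph{Enumerative Combinatorics}, vol.~1, 2nd ed.
Cambridge University Press, 2012.

\bibitem[Tra14]{Tra14}
T.~Tran. \emph{Homological stability for subgroups of surface braid groups}.
arXiv:1410.0923 (2014).

\end{thebibliography}
\end{document}
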